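# Uniform resolvent estimates on flat tori beyond the Landau exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** On every flat torus of dimension $n\ge4$, we prove that $(\Delta+(\lambda+i\mu)^2)^{-1}$ is uniformly bounded from $L^{2n/(n+2)}$ to $L^{2n/(n-2)}$ in the region $|\mu|\ge\lambda^{-\beta}$, for every $\beta<1-2(n-1)/n^2$. The best previous exponent was $(3n-4)/(5n-4)$. On the square three-torus we improve the exponent from $1/2$ to $29/55$. We also prove the Germain–Rydin Myerson conjecture on spectral projectors, with no $\varepsilon$-loss, in a range that contains all windows of width at least $\lambda^{-\frac{n-1}{n+1}+\varepsilon}$.

## 1. Introduction

Let $n\ge3$, let $\Gamma\subset\mathbb R^n$ be a lattice with dual $\Gamma^*$, and let $\mathbb T=\mathbb R^n/\Gamma^*$. The square torus is the case $\Gamma=\mathbb Z^n$. We say that $\mathrm{UR}(\beta)$ holds if
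$$\|u\|_{L^{\frac{2n}{n-2}}(\mathbb T)}\le C\,\|(\Delta+(\lambda+i\mu)^2)u\|_{L^{\frac{2n}{n+2}}(\mathbb T)}$$
for all $u\in C^\infty(\mathbb T)$ and all real $\lambda,\mu$ with $\lambda\ge1$ and $|\mu|\ge\lambda^{-\beta}$.

Let $P_{\lambda,\delta}$ be the Fourier projection onto
$$S=\{\xi\in\Gamma:\ ||\xi|-\lambda|\le\delta\}.$$
By Bourgain, Shao, Sogge and Yao [BSSY, Theorem 1.3] and $TT^*$, for $0<\beta\le1$ the estimate $\mathrm{UR}(\beta)$ is equivalent to
$$\|P_{\lambda,\delta}\|_{2\to\frac{2n}{n-2}}\lesssim(\lambda\delta)^{1/2},\qquad \delta=\lambda^{-\beta},\quad\lambda\ge1.\tag{1.1}$$
This is one case of the conjecture of Germain and Rydin Myerson [GM] that
$$\|P_{\lambda,\delta}\|_{2\to p}\lesssim\lambda^{\frac{n-1}2-\frac np}\delta^{\frac12}+(\lambda\delta)^{\frac{n-1}2(\frac12-\frac1p)}\tag{1.2}$$
for $2\le p\le\infty$ and $\lambda^{-1+\varepsilon}\le\delta\le1$. They showed that both terms are necessary.

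### Previous results

Shen [Sh] proved $\mathrm{UR}(0)$, and Dos Santos Ferreira, Kenig and Salo [DKS] extended it to all compact manifolds. The later improvements on the torus are as follows.

- [BSSY] obtained $\beta<85/252$ for $n=3$, and an exponent of size about $2/n$ for large $n$.
- Hickman [H] obtained $\beta<\frac13+\frac{n}{3(21n^2-n-24)}$, and conjectured that every $\beta<1$ is allowed.
- [GM] proved (1.1) with a loss of $\lambda^\varepsilon$ for $\beta\le\frac{3n-4}{5n-4}$.
- Germain, Rydin Myerson and Pezzi [GMP] removed this loss away from the endpoint, and reached $\beta<1/2$ for $n=3$.

For $p\le p_c:=\frac{2(n+1)}{n-1}$, the conjecture (1.2) is a theorem of Pezzi [P1]. Partial results for $p>p_c$ are in [GM, GMP]. Results for the square torus and large $p$ are in [BD, P2].

None of these results proves (1.1) beyond the exponent $\frac{n-1}{n+1}$ of the Landau–Hlawka lattice point estimate. For $n\ge4$ none reaches that exponent.

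### New results

**Theorem 1.** *The estimate $\mathrm{UR}(\beta)$ holds in the following cases.*

*(a) $n\ge4$, any flat torus, and $\beta<1-\dfrac{2(n-1)}{n^2}$.*

*(b) $n=3$, any flat torus, and $\beta<41/81$.*

*(c) $n=3$, the square torus, and $\beta<29/55$.*

Each of these thresholds exceeds $\frac{n-1}{n+1}$. For the square torus the comparison is:

| $n$ | 3 | 4 | 5 | 10 | $\to\infty$ |
|---|---|---|---|---|---|
| [BSSY] | 85/252 | 3/11 | 4/15 | 9/59 | 0 |
| [GM], [GMP] | 1/2 | 1/2 | 11/21 | 13/23 | 3/5 |
| Theorem 1 | **29/55** | **5/8** | **17/25** | **41/50** | **1** |

The exponent now tends to the conjectured value $1$ as $n\to\infty$. We do not prove the full conjecture in any fixed dimension.

Part (a) is a special case of the next theorem.

**Theorem 2.** *Let $n\ge4$ and $p_c<p<\infty$. Put*
$$b=\frac{(n-1)(p-p_c)}4,\qquad \kappa_n(p)=\max\Big\{1+\frac1{2b},\ \frac{n+1}2+\frac{n-2}2\Big(b-\frac1{n-1}\Big)\Big\}.$$
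*If $1\le\kappa<\kappa_n(p)$, then (1.2) holds on every flat torus for $\lambda\ge1$ and $\lambda^{-1+1/\kappa}\le\delta\le1$. The constant depends only on $\Gamma$, $p$ and $\kappa$.*

We always have $\kappa_n(p)\ge\frac{n+1}2$, with equality for only one value of $p$. Combining Theorem 2 with [P1], and with Landau's estimate for $p=\infty$, gives (1.2) for **all** $p\in[2,\infty]$ when $\delta\ge\lambda^{-\frac{n-1}{n+1}+\varepsilon}$. For $n=3$ this consequence is already in [GMP].

### Method and credit

We follow [GM] in sorting caps by their number of lattice points and applying decoupling. For caps with $2^j$ times the expected number of points, [GM] obtain the bound $(2^{j/k}\delta)^{-n}$ on the number of caps, where $k$ may be as large as $n-1$. They remark that one would like to count caps according to the whole sublattice they generate, and [GMP] do this for $n=3$.

We do it in every dimension, using Schmidt's count of rational subspaces. For $\delta\ge\lambda^{-\frac{n-1}{n+1}}$ this gives $(2^j\delta)^{-n}$, which is enough to reach the Landau exponent.

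To pass that exponent we combine the cap count with a level-set argument of Stein–Tomas type, as in [BD, GMP], and with better kernel bounds. For $n\ge4$ these come from the Götze–Margulis approach to theta sums. On the square three-torus we use two ideas with classical ancestors. We treat $y_1^2+y_2^2$ as a single variable, as in the work of Vinogradov and Chen on the sphere problem. We also count pairs of vectors by their Gram matrix, as in Linnik's method.

## 2. Notation and quoted results

Write $e(t)=e^{2\pi it}$, and give $\mathbb T$ its probability Haar measure. Constants may depend on $\Gamma,p,\kappa$ and on small fixed parameters $\varepsilon,\eta$. The projector bounds are trivial for bounded $\lambda$, so we take $\lambda$ large. Put
$$h=\lambda\delta,\quad\rho=h^{1/2},\quad\gamma=\frac\rho\lambda=\frac\delta\rho,\quad M=\rho^{n-1},\quad V=M\delta,\quad T=\lambda^{n-1}\delta .$$
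Up to constants, $V$ is the volume of a cap and $T$ is the volume of the shell. The condition $\lambda^{-1+1/\kappa}\le\delta\le1$ is assumed throughout; it reads $h\le\lambda\le h^\kappa$. We have
$$V=\gamma\rho^n=h^{\frac{n+1}2}/\lambda,\qquad \gamma^{1-n}=T/V=M^nV^{1-n}.\tag{2.1}$$

For $A\subset S$, let $K_p(A)$ be the $L^2\to L^p$ norm of the Fourier projection onto $A$. It is monotone and subadditive in $A$. With $b$ as in Theorem 2, put
$$Q(A)=K_{p_c}(A)^{n+1},\qquad \mathcal K(A)=K_p(A)^{p(n-1)/2}.$$
Since $K_\infty(A)\le(\#A)^{1/2}$, we have
$$Q(A)\le\#A,\qquad \mathcal K(A)\le Q(A)(\#A)^b.\tag{2.2}$$
The bound (1.2) is equivalent, term by term, to
$$\mathcal K(S)\lesssim VT^b+M^{1+b}.\tag{2.3}$$

### Quoted theorems

**Sogge [So].** For $s\ge0$,
$$\sum_{s\le|\xi|<s+1}|\hat g(\xi)|^2\lesssim(1+s)^{\frac{n-1}{n+1}}\|g\|_{p_c'}^2 .$$

**Schmidt [Sc].** Let $1\le r\le n-1$. There are $O(D^n)$ subspaces $W$ of dimension $r$ that are spanned by vectors of $\Gamma$ and satisfy $\det(\Gamma\cap W)\le D$. The case of general $\Gamma$ follows from that of $\mathbb Z^n$ by a linear change of variables.

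**Buterus–Götze–Hille–Margulis [BGHM].** Let $SL_2(\mathbb R)$ act on $\mathbb R^n\times\mathbb R^n=\mathbb R^2\otimes\mathbb R^n$ through the first factor. For a lattice $\mathcal L\subset\mathbb R^{2n}$, let $\alpha(\mathcal L)$ be the supremum of $1/\det\mathcal L'$ over its sublattices $\mathcal L'$ of all ranks, with $\det\{0\}=1$. If $qn>2$, then
$$\int_{SO(2)}\alpha(gk\mathcal L)^q\,dk\lesssim_{q,n}\alpha(\mathcal L)^q\,\|g\|^{qn-2}\qquad(g\in SL_2(\mathbb R)).\tag{2.4}$$

**Venkov–Pall** (see [ELMV, Proposition 3.4]). Let $m,d\ge1$ and $k$ be integers with $md>k^2$. Let $f(d)^2$ be the largest square dividing $d$. Then
$$\#\{(\xi,v)\in\mathbb Z^3\times\mathbb Z^3:\ |\xi|^2=m,\ \xi\cdot v=k,\ |v|^2=d\}\lesssim_\varepsilon(md)^\varepsilon f(d).\tag{2.5}$$

**Bourgain–Demeter [BD].** Let $\mathcal S$ be the unit sphere or a bounded piece of the paraboloid, and let $0<\tau\le1$. Let the points $c_i\in\mathcal S$ be $\gtrsim\tau$-separated. Suppose $\hat f_i$ is supported within $O(\tau)$ of $c_i$ and within $O(\tau^2)$ of $\mathcal S$. Then
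$$\Big\|\sum_i f_i\Big\|_{p_c}\lesssim_\varepsilon\tau^{-\varepsilon}\Big(\sum_i\|f_i\|_{p_c}^2\Big)^{1/2}.$$
This inequality is invariant under affine changes of the frequency variable. It passes to trigonometric polynomials on $\mathbb T$: multiply by $\phi(tx)$, where $\hat\phi\in C_c^\infty$, and let $t\to0$.

### Two forms of decoupling

A *$\tau$-partition* is the Voronoi partition of the unit sphere given by a maximal $\tau$-separated set. Its cells have diameter $O(\tau)$ and measure $\asymp\tau^{n-1}$. For $A\subset S$, write $A_U=\{\xi\in A:\xi/|\xi|\in U\}$.

The set $S/\lambda$ lies within $\gamma^2$ of the unit sphere. So for any $\tau$-partition $\{U\}$ with $\gamma\le\tau\le1$, decoupling and Plancherel's theorem give
$$Q(A)\lesssim\tau^{-\varepsilon}\max_UQ(A_U).\tag{2.6}$$

Fix a $\gamma$-partition. We call its cells $\theta$ *caps*, and put $N_\theta=\#S_\theta$. If the directions of the points of $A$ lie in a ball of radius $O(L\gamma)$, where $1\le L\le\gamma^{-1/2}$, then
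$$Q(A)\lesssim L^\varepsilon\max_\theta\#A_\theta .\tag{2.7}$$
To see this, rotate the centre of the ball to $e_n$. Each point $(\zeta',\zeta_n)\in A/\lambda$ then satisfies $1-\zeta_n=|\zeta'|^2/2+O(\gamma^2)$, since $(L\gamma)^4\le\gamma^2$. The affine map
$$\zeta\mapsto\big(\zeta'/(L\gamma),\ (1-\zeta_n)/(L\gamma)^2\big)$$
sends these points into an $O(L^{-2})$-neighbourhood of a bounded piece of the paraboloid. Apply decoupling with $\tau=1/L$, and then (2.2).

### An elementary lattice bound

Let $\Lambda$ be a lattice in an $r$-dimensional space $W$. Let $B\subset W$ be a symmetric convex body such that $\Lambda\cap B$ spans $W$. Then
$$\#(\Lambda\cap B)\le(r+1)^r\operatorname{vol}(B)/\det\Lambda.\tag{2.8}$$
Indeed, the parallelepiped spanned by $r$ independent vectors of $\Lambda\cap B$ lies in $rB$ and contains a fundamental domain of $\Lambda$. The translates of this domain by the points of $\Lambda\cap B$ are disjoint and lie in $(r+1)B$.

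## 3. Caps with many lattice points

**Lemma 3.** *There is a constant $C_0$ such that $N_\theta\le C_0M$ for every cap, and such that for $N\ge C_0\max(1,V)$,*
$$\#\{\theta:N_\theta\ge N\}\lesssim\Big(\frac MN\Big)^n\sum_{\substack{0\le i\le n-2\\ \rho^i\le C_0M/N}}V^{-i}.\tag{3.1}$$
*If also $C_0M/N<\rho$, then every point of such a cap lies within $O(\gamma M/N)$ of $j/|j|$ for some $j\in\Gamma^*$ with $0<|j|\lesssim M/N$.*

*Proof.* Let $\omega\in\theta$. Every $\xi\in S_\theta$ satisfies $|\xi-\lambda\omega|\lesssim\rho$. It also satisfies $\xi\cdot\omega=\lambda+O(\delta)$, because $\lambda\gamma^2=\delta$. So for a suitable constant $C$,
$$S_\theta-S_\theta\subset B_\omega:=\{v:\ |v|\le C\rho,\ |v\cdot\omega|\le C\delta\}.$$
Let $W$ be the span of $\Gamma\cap B_\omega$, and let $\pi_W$ be the orthogonal projection onto $W$. Put $r=\dim W$ and $D=\det(\Gamma\cap W)\gtrsim1$.

If $r=0$, then $N_\theta\le1$. Otherwise (2.8) gives
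$$N_\theta\lesssim\frac{\operatorname{vol}_r(B_\omega\cap W)}D\lesssim\frac{\rho^r}D\min\Big(1,\frac\gamma{|\pi_W\omega|}\Big).\tag{3.2}$$
For $r=n$ the right side is $O(V)$. Choose $C_0$ so that $N_\theta<C_0\max(1,V)$ when $r\in\{0,n\}$, and $N_\theta\le C_0\rho^r$ in all cases. Then $N_\theta\le C_0M$ always.

Now suppose $N_\theta\ge N$, and put $D_r=\rho^r/N$. For every $\omega\in\theta$, the associated space $W$ satisfies
$$1\le r\le n-1,\qquad N\le C_0\rho^r,\qquad D\lesssim D_r,\qquad|\pi_W\omega|\lesssim\gamma D_r/D.\tag{3.3}$$
For fixed $W$, the last condition confines $\omega$ to a set of measure $O((\gamma D_r/D)^r)$. By Schmidt's theorem, the union of these sets over all $W$ of dimension $r$ has measure
$$\lesssim\sum_{D\lesssim D_r\text{ dyadic}}D^n\Big(\frac{\gamma D_r}D\Big)^r\lesssim\gamma^rD_r^n=V^rN^{-n}.$$
Here we used $r<n$. Each cap has measure $\asymp\gamma^{n-1}=V^{n-1}M^{-n}$. Dividing by this and writing $i=n-1-r$ gives (3.1).

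If $C_0M/N<\rho$, then (3.3) forces $r=n-1$. Thus $W=j^\perp$ for a primitive $j\in\Gamma^*$ with $|j|\asymp D\lesssim M/N$, and $|\pi_W\omega|\lesssim\gamma M/N$. Choosing the sign of $j$ gives the last assertion. ∎

Let $A^N$ be the union of the sets $S_\theta$ with $N\le N_\theta<2N$. Let $A^{<N}$ be the union of those with $N_\theta<N$. By (2.6) and (2.2),
$$Q(A^{<N})+Q(A^N)\lesssim\lambda^\varepsilon N.\tag{3.4}$$
By (3.1) and (2.1), for $N\ge C_0\max(1,V)$,
$$\#A^N\lesssim M^nN^{1-n}(1+V^{2-n})=TN^{1-n}(1+V^{n-2}).\tag{3.5}$$

For the fullest caps we need a smaller loss than the one in (3.4).

**Lemma 4.** *If $C_0\max(1,V)\le N\le C_0M$, then $Q(A^N)\lesssim(M/N)^\varepsilon N$.*

*Proof.* Put $L=C_0M/N\ge1$. If $L\ge\rho^{1/3}$, then $\lambda\le L^{6\kappa}$ and (3.4) suffices.

Otherwise $L^3\gamma\le\rho\gamma\le1$. By Lemma 3, the directions of $A^N$ lie in balls of radius $O(L\gamma)$ centred at points $j/|j|$ with $|j|\lesssim L$. Distinct centres are $\gtrsim L^{-2}$ apart, since $|j\wedge j'|\gtrsim1$ for non-parallel $j,j'\in\Gamma^*$.

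Apply (2.6) with $\tau=L^{-2}\ge L\gamma$. Each cell meets $O(1)$ of the balls. The triangle inequality and (2.7) finish the proof. ∎

On the square three-torus there is a better count when $N$ is small.

**Lemma 5.** *Let $\Gamma=\mathbb Z^3$, $\delta\le\lambda^{-1/2}$ and $C_0\le N\le C_0M$. Then $\#A^N\lesssim\lambda^\varepsilon h^3N^{-3/2}$.*

*Proof.* Here $V\le1$ and $M=h$. Given $\xi\in A^N$, apply the proof of Lemma 3 with $\omega=\xi/|\xi|$. We get $r\in\{1,2\}$ and $\operatorname{vol}_r(B_\omega\cap W)\gtrsim ND$.

By Minkowski's first theorem, the dilate of $B_\omega$ by a factor $O(N^{-1/2})$ contains a nonzero $v\in\mathbb Z^3$. Thus
$$|v|^2\lesssim h/N,\qquad|\xi\cdot v|\lesssim hN^{-1/2}.$$
Since $h\le\lambda^{1/2}$, the vector $v$ is not parallel to $\xi$.

Count the pairs $(\xi,v)$ by (2.5). There are $O(h)$ values of $m$ and $O(hN^{-1/2})$ values of $k$. Also
$$\sum_{d\le X}f(d)\le\sum_{l\le\sqrt X}l\cdot\frac X{l^2}\lesssim X\log(2+X).$$
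Taking $X\asymp h/N$ proves the lemma. ∎

## 4. Large values and kernel bounds

Call $R>0$ *admissible* if there are $m_0,m_1\in\ell^1(\Gamma)$ such that
$$m_0+m_1\ge\mathbf 1_S,\qquad |m_0(\xi)|\lesssim\frac{\delta}{(1+||\xi|-\lambda|)^{2n}},\qquad\sup_x\Big|\sum_\xi m_1(\xi)e(x\cdot\xi)\Big|\lesssim R,$$
with constants independent of $\lambda$ and $\delta$.

**Lemma 6.** *If $R\le T$ is admissible and $p_c<p<\infty$, then every $A\subset S$ satisfies*
$$\mathcal K(A)\lesssim VT^b+Q(A)R^b.$$

*Proof.* Summing $m_0+m_1$ over $\Gamma$ gives $\#S\lesssim T+R\lesssim T$. Note that $\delta\lambda^{\frac{n-1}{n+1}}=V^{\frac2{n+1}}$. Applying Sogge's estimate to $m_0$ and the kernel bound to $m_1$, we get
$$\sum_{\xi\in S}|\hat g(\xi)|^2\lesssim V^{\frac2{n+1}}\|g\|_{p_c'}^2+R\|g\|_1^2 .$$

Let $f$ have spectrum in $A$ and $\|f\|_2=1$. Put $E_t=\{|f|>t\}$ and $g=\mathbf 1_{E_t}f/|f|$. Then
$$t^2|E_t|^2\le|\langle f,g\rangle|^2\lesssim V^{\frac2{n+1}}|E_t|^{2/p_c'}+R|E_t|^2 .$$
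Hence $|E_t|\lesssim V^{\frac2{n-1}}t^{-p_c}$ when $t^2\ge CR$. Also $E_t$ is empty when $t^2\ge CT$.

Split $\|f\|_p^p=p\int_0^\infty t^{p-1}|E_t|\,dt$ at $t^2=CR$. This gives
$$\|f\|_p^p\lesssim R^{\frac{p-p_c}2}K_{p_c}(A)^{p_c}+V^{\frac2{n-1}}T^{\frac{p-p_c}2}.$$
Raise both sides to the power $(n-1)/2$. ∎

**Proposition 7.** *For every $\varepsilon>0$, the following values are admissible.*

*(i) $R=T/V$, for all $n\ge3$.*

*(ii) $R=\lambda^\varepsilon Th^{-(n-2)/2}$, for $n\ge4$.*

*(iii) $R=\lambda^\varepsilon(T/V)(\lambda\delta^3)^\nu$, for $n=3$ and $\delta\ge\lambda^{-2/3}$. Here $\nu=1/14$ for any lattice, and $\nu=3/16$ for $\Gamma=\mathbb Z^3$.*

We prove (i) and (ii) here, and (iii) in Section 5.

*Proof of (i).* This is the classical Poisson summation argument. Take an even Schwartz function $\phi\ge0$ with $\phi\ge1$ on $B(0,2)$ and $\hat\phi\in C_c^\infty$. Put $\phi_\delta=\delta^{-n}\phi(\cdot/\delta)$. Let $\sigma_\lambda$ be surface measure on the sphere of radius $\lambda$. Then $m=C\delta\,\sigma_\lambda*\phi_\delta$ satisfies $m\ge\mathbf 1_S$ if $C$ is large.

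Take an even $\psi\in C_c^\infty(\mathbb R^n)$ equal to $1$ on the unit ball. Put $m_0=m*\hat\psi$ and $m_1=m-m_0$. The functions $\phi_\delta*\hat\psi$ are uniformly Schwartz, so $m_0$ has the required bound. By Poisson summation,
$$\sum_\xi m_1(\xi)e(x\cdot\xi)=C'T\sum_{y\in x+\Gamma^*}\hat\sigma_1(\lambda y)\,\hat\phi(\delta y)\,(1-\psi(y)).\tag{4.1}$$
Only terms with $1\le|y|\lesssim1/\delta$ occur, and $|\hat\sigma_1(y)|\lesssim|y|^{-\frac{n-1}2}$. So (4.1) is $O(T\lambda^{-\frac{n-1}2}\delta^{-\frac{n+1}2})=O(T/V)$. ∎

*Proof of (ii).* **Step 1: reduction to a theta sum.** Take a Schwartz function $\chi\ge0$ on $\mathbb R$ with $\chi\ge e^{4\pi}$ on $[-3,3]$ and $\operatorname{supp}\hat\chi\subset[-1,1]$. Then
$$m(\xi):=e^{-\pi|\xi|^2/\lambda^2}\,h\int\hat\chi(ht)\,e\big(t(|\xi|^2-\lambda^2)\big)\,dt\ \ge\ \mathbf 1_S(\xi).$$
Define $m_0$ by inserting $\psi(\lambda t)$ in the integral, where now $\psi\in C_c^\infty(\mathbb R)$ equals $1$ on $[-1,1]$. Substituting $t=s/\lambda$ and integrating by parts gives the required bound for $m_0$, since $||\xi|^2-\lambda^2|/\lambda\ge||\xi|-\lambda|$.

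The kernel of $m_1=m-m_0$ is bounded by a constant times
$$h\int_{1/\lambda}^{1/h}\Theta(t)\,dt,\qquad\Theta(t)=\sup_x\Big|\sum_{\xi\in\Gamma}e^{-\pi|\xi|^2/\lambda^2}e(t|\xi|^2+x\cdot\xi)\Big|.\tag{4.2}$$

**Step 2: passage to lattices.** Square the sum and write the two variables as $\xi+v$ and $\xi$. Use $|\xi+v|^2+|\xi|^2=2|\xi+v/2|^2+|v|^2/2$, and apply Poisson summation in $\xi$. This gives
$$\Theta(t)^2\lesssim\lambda^n\sum_{j\in\Gamma^*,\,v\in\Gamma}\exp\Big(-\frac\pi2\big(\lambda^2|j-2tv|^2+\lambda^{-2}|v|^2\big)\Big).$$
Put
$$\mathcal L_0=\Gamma^*\times\Gamma,\qquad d_r=\begin{pmatrix}r&0\\0&1/r\end{pmatrix},\qquad u_t=\begin{pmatrix}1&-2t\\0&1\end{pmatrix}.$$
The last sum is a Gaussian sum over the lattice $d_\lambda u_t\mathcal L_0$. By (2.8), any lattice $\mathcal L$ has $O(s^{2n}\alpha(\mathcal L))$ points in the ball $B(0,s)$ for $s\ge1$. Therefore
$$\Theta(t)\lesssim\lambda^{n/2}\alpha(d_\lambda u_t\mathcal L_0)^{1/2}.$$

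**Step 3: averaging over intervals $[t_0,t_0+t_0^2]$.** Let $1/\lambda\le t_0\le1$, and let $t=t_0+st_0^2$ with $0\le s\le1$. Then
$$d_\lambda u_t\mathcal L_0=d_{\lambda t_0}u_s\mathcal L',\qquad\mathcal L'=d_{1/t_0}u_{t_0}\mathcal L_0=\{(j/t_0-2v,\ t_0v)\}.$$
Every nonzero $z=(z_1,z_2)\in\mathcal L'$ has $|z|\gtrsim1$. Indeed, if $j=0$ then $|z_1|=2|v|\gtrsim1$. If $j\ne0$, then $1\lesssim|j|=|t_0z_1+2z_2|\le3|z|$. By Minkowski's theorem, $\alpha(\mathcal L')\lesssim1$ uniformly in $t_0$.

Write $u_s=\ell_sk_s$, where $k_s$ is the rotation by $\arctan2s$ and $\ell_s$ is lower triangular and bounded. For $r\ge1$ the matrix $d_r\ell_sd_r^{-1}$ is bounded, so $\alpha(d_ru_s\mathcal L')\asymp\alpha(d_rk_s\mathcal L')$.

Apply (2.4) with $q=\frac12+\frac\varepsilon n$. This is allowed because $n\ge4$. Since $\alpha\ge1$, we obtain
$$\int_{t_0}^{t_0+t_0^2}\Theta(t)\,dt\lesssim t_0^2\,\lambda^{n/2}(\lambda t_0)^{\frac n2-2+\varepsilon}\le\lambda^{n-2+\varepsilon}t_0^{n/2}.$$
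A dyadic interval $[t_1,2t_1]$ is covered by $O(1/t_1)$ such intervals. So (4.2) is
$$O(\lambda^{n-2+\varepsilon}h^{2-n/2})=O(\lambda^\varepsilon Th^{-(n-2)/2}).\qquad∎$$

## 5. The kernel bound in dimension three

We prove Proposition 7(iii). For $n=3$ we have $\hat\sigma_1(y)=2\sin(2\pi|y|)/|y|$. So (4.1) is a combination, with bounded coefficients, of $O(\log\lambda)$ terms $hJ^{-1}\Sigma$ and their conjugates, where
$$\Sigma=\sum_{y\in x+\Gamma^*}\Psi(y/J)\,e(\lambda|y|),\qquad 1\le J\lesssim1/\delta\le\lambda^{2/3}.$$
The functions $\Psi$ are supported in a fixed annulus and have uniformly bounded derivatives.

Since $T/V=h\delta^{-2}$ and $J^{2-3\nu}$ increases with $J$, it suffices to prove
$$|\Sigma|\lesssim\lambda^\varepsilon J^3(\lambda/J^3)^\nu.\tag{5.1}$$
This is trivial for $J\le C\lambda^{1/3}$. We therefore assume $J\ge C\lambda^{1/3}$ with $C$ large.

### General lattices

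With $s=v\cdot y/|y|$, we have
$$(v\cdot\nabla)^4|y|=3(|v|^2-s^2)(5s^2-|v|^2)\,|y|^{-3}.$$
For each $y\neq0$ this is nonzero for some primitive $v\in\Gamma^*$. After a finite partition of unity, we may assume that one $v$ works throughout a closed ball containing $\operatorname{supp}\Psi$.

Split $\Sigma$ into $O(J^2)$ sums along lines parallel to $v$. On each line the phase has fourth derivative of size $\asymp\lambda/J^3$. Van der Corput's fourth derivative test [T, Theorem 5.13] and partial summation bound each sum by a constant times
$$J(\lambda/J^3)^{1/14}+J^{3/4}(\lambda/J^3)^{-1/14}.$$
The first term dominates because $J\le\lambda^{4/5}$. This proves (5.1) with $\nu=1/14$.

### The square lattice

**Step 1: reduction.** By a partition of unity and symmetry, we may write $y=(y',w)$ with $w\asymp J$ and $|y'|\lesssim J$. By Fourier inversion in the last variable of $\Psi$, it suffices to bound
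$$\sum_{y'}\Big|\sum_wa_w\,e\big(\lambda\sqrt{|y'|^2+w^2}\big)\Big|$$
for coefficients $|a_w|\le1$ independent of $y'$. Here $y'$ and $w$ range over translates of $\mathbb Z^2$ and $\mathbb Z$.

Put $F=\lambda J$ and $H=F^{1/4}$. Then $H/J\le C^{-3/4}$ is small. Split the range of $w$ into $O(J/H)$ intervals of length at most $H$, and fix one of them, $I$.

Put $z_w=w^2/J^2$, and let $z_*$ be one of these values with $w\in I$. Then $z_*\asymp1$, and $z_w=z_*+O(H/J)$ for $w\in I$. The variable $u=|y'|^2/J^2$ lies in a fixed interval $[0,u_0]$, and the phase is $F\sqrt{u+z_w}$.

**Step 2: a fourth moment.** We claim that if $\|a_w(\cdot)\|_{C^1[0,u_0]}\lesssim1$, then
$$\int_0^{u_0}\Big|\sum_{w\in I}a_w(u)\,e\big(F\sqrt{u+z_w}\big)\Big|^4du\lesssim H^2.\tag{5.2}$$
Expand the fourth power. Write $z_i=z_{w_i}$ and $g(t)=\sqrt t$. Each resulting integral has phase $F\varphi$, where
$$\varphi(u)=g(u+z_1)+g(u+z_2)-g(u+z_3)-g(u+z_4).$$
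Put $X=z_1+z_2-z_3-z_4$ and $Y=(z_1-z_3)(z_2-z_3)$. Add and subtract $g(u+z_4+X)$. The mean value theorem then gives, for $k=1,2,3$,
$$\varphi^{(k)}(u)=X\big(g^{(k+1)}(u+z_*)+O(H/J)\big)-Y\big(g^{(k+2)}(u+z_*)+O(H/J)\big).$$
We have $g''g^{(4)}-(g''')^2=\frac3{32}t^{-5}\ne0$, and $H/J$ is small. Hence
$$|\varphi'|+|\varphi''|\gtrsim|X|+|Y|\gtrsim|\varphi''|+|\varphi'''|.$$
So $[0,u_0]$ splits into $O(1)$ intervals, on each of which $|\varphi'|$ or $|\varphi''|$ is $\gtrsim|X|+|Y|$. By integration by parts or van der Corput's lemma, each integral is $O((1+F|Y|)^{-1/2})$. If $|X|\ge C_1|Y|$ for a large constant $C_1$, then $|\varphi'|\gtrsim|X|$ throughout, and the integral is $O((F|X|)^{-1})$.

Fix $w_1,w_2,w_3$. As $w_4$ varies, the values of $X$ are $\gtrsim1/J$-separated. The values of $w_4$ with $|X|\ge C_1|Y|+1/J$ therefore contribute $O(JF^{-1}\log\lambda)$. Summed over $w_1,w_2,w_3$, this is $O(H^3\lambda^{-1}\log\lambda)=O(H^2)$.

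There are $O(1+J|Y|)$ remaining values of $w_4$. We have $|Y|\asymp kl/J^2$, where $k=|w_1-w_3|$ and $l=|w_2-w_3|$ are integers. The terms with $kl=0$ contribute $O(H^2)$. The others contribute
$$\lesssim H\sum_{1\le k,l\le H}\Big(1+\frac{kl}J\Big)\frac J{\sqrt{Fkl}}\lesssim\frac{H^2J+H^4}{\sqrt F}\lesssim H^2 .$$
This proves (5.2).

**Step 3: sampling.** Let
$$G(u)=\sum_{w\in I}a_w\,e\big(F\sqrt{u+z_w}-F\sqrt{u+z_*}\big).$$
Since $FH/J=\lambda H$, the bound (5.2) applies to both $G$ and $G'/(\lambda H)$. Divide $[0,u_0]$ into intervals $U$ of length $\asymp(\lambda H)^{-1}$. By the fundamental theorem of calculus and Hölder's inequality,
$$\sum_U\sup_U|G|^4\lesssim\lambda H\int|G|^4+\int|G|^3|G'|\lesssim\lambda H^3 .$$

Let $r_U$ be the number of $y'$ with $|y'|^2/J^2\in U$. Since $J\lesssim\lambda^{2/3}$, we have $\lambda H\ge J^2$. So $\sum r_U^2$ is at most the number of pairs $(y',y'')$ with $|y'|^2-|y''|^2=O(1)$.

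There are $O(J^2)$ such pairs with $y'=y''$. For the others, fix $y'-y''=kv$, with $k\ge1$ and $v\in\mathbb Z^2$ primitive. Then $y''$ lies on $O(1)$ lines orthogonal to $v$, each containing $O(J/|v|)$ possible points. Consequently
$$\sum_Ur_U^{4/3}\le\sum_Ur_U^2\lesssim J^2+\sum_{k\lesssim J}\ \sum_{0<|v|\lesssim J/k}\frac J{|v|}\lesssim J^2\log\lambda .$$

Apply Hölder's inequality to $\sum_Ur_U\sup_U|G|$, and sum over the intervals $I$. We get
$$|\Sigma|\lesssim\frac JH(J^2\log\lambda)^{3/4}(\lambda H^3)^{1/4}\lesssim\lambda^\varepsilon J^3(\lambda/J^3)^{3/16}.$$
This proves (5.1) with $\nu=3/16$, and completes the proof of Proposition 7. ∎

## 6. Proofs of the theorems

For a threshold $N_0\ge C_0\max(1,V)$, split $S$ into $A^{<N_0}$ and the sets $A^N$ with $N=2^kN_0\le C_0M$, $k\ge0$. There are $O(\log\lambda)$ pieces, and $K_p$ is subadditive. So we can sum bounds for the $A^N$ that either decay geometrically or save a fixed power of $\lambda$.

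We first record one estimate. Suppose $V\ge\lambda^\eta$ for a fixed $\eta>0$. Lemma 6 with $R=T/V$, together with (3.4), gives
$$\mathcal K(A^{<C_0V})\lesssim VT^b(1+\lambda^\varepsilon V^{-b})\lesssim VT^b.\tag{6.1}$$

The following three cases are valid for every $n\ge3$.

**Case A. If $(n-1)b<1$ and $\kappa<1+\frac1{2b}$, then (2.3) holds.**

By increasing $\kappa$, we may assume $\kappa\ge\frac{n+1}2$. Put $c=1-2(\kappa-1)b>0$ and $N_0=C_0\max(1,V)$.

By (2.1), $V^{-1}\le\rho^{2\kappa-n-1}$. So each term of the sum in (3.1) is $O((M/N)^{2\kappa-n-1})$, and $\#A^N\lesssim M(M/N)^{2\kappa-2}$. Lemma 4 and (2.2) give
$$\mathcal K(A^N)\lesssim M^{1+b}(N/M)^{c-\varepsilon}.$$
These bounds sum geometrically.

It remains to treat $A^{<N_0}$. If $V\ge\lambda^\eta$, use (6.1). Otherwise $N_0\lesssim\lambda^\eta$. The total number of caps is $O(\gamma^{1-n})=O(M^{2\kappa-1})$, so (2.2) and (3.4) give
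$$\mathcal K(A^{<N_0})\lesssim\lambda^\varepsilon N_0^{1+b}M^{(2\kappa-1)b}=\lambda^\varepsilon N_0^{1+b}M^{1+b-c}.$$
This is $O(M^{1+b})$ if $\eta$ and $\varepsilon$ are small enough.

**Case B. If $(n-1)b\ge1$ and $V\ge\lambda^\eta$ for a fixed $\eta>0$, then $\mathcal K(S)\lesssim VT^b$.**

Take $N_0=C_0V$, and use (6.1) for $A^{<N_0}$. For $N\ge N_0$, the bounds (2.2), (3.4) and (3.5) give
$$\mathcal K(A^N)\lesssim\lambda^\varepsilon N(M^nN^{1-n})^b\lesssim\lambda^\varepsilon V(M^nV^{1-n})^b=\lambda^\varepsilon V^{-b}\cdot VT^b .$$
This saves a fixed power of $\lambda$.

**Case C. Suppose that $(n-1)b>1$, that $T/Z$ is admissible, and that for a fixed $c>0$,**
$$VZ^{\,b-\frac1{n-1}}\ge\lambda^c.\tag{6.2}$$
**Then $\mathcal K(S)\lesssim VT^b$.**

By Case B we may assume $V<\lambda^\eta$, with $\eta$ as small as we like in terms of $c,b,n$. Put $N_0=Z^{1/(n-1)}$. For small $\eta$, (6.2) implies
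$$Z\ge1,\qquad N_0\ge C_0\max(1,V),\qquad N_0(T/Z)^b\le\lambda^{-c}VT^b .$$
Lemma 6 and (3.4) give
$$\mathcal K(A^{<N_0})\lesssim VT^b+\lambda^\varepsilon N_0(T/Z)^b\lesssim VT^b.$$
For $N\ge N_0$, the bounds (2.2), (3.4) and (3.5) give
$$\mathcal K(A^N)\lesssim\lambda^{\varepsilon+\eta(n-2)b}N(TN^{1-n})^b\le\lambda^{\varepsilon+\eta(n-2)b}N_0(T/Z)^b\le\lambda^{-c/2}VT^b .$$
Again this saves a fixed power of $\lambda$.

### Proof of Theorem 2

If $(n-1)b<1$, then $\kappa_n(p)=1+\frac1{2b}$, and Case A applies.

If $(n-1)b=1$, then $\kappa<\frac{n+1}2$. So $V\ge h^{\frac{n+1}2-\kappa}$ exceeds a fixed positive power of $\lambda$, and Case B applies.

If $(n-1)b>1$, Proposition 7(ii) allows $Z=\lambda^{-\varepsilon}h^{(n-2)/2}$. Then
$$VZ^{\,b-\frac1{n-1}}\ge\lambda^{-b\varepsilon}h^{\kappa_n(p)-\kappa}.$$
For small $\varepsilon$ this gives (6.2), and Case C applies. ∎

### Proof of Theorem 1

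It suffices to prove (1.1) for $\beta$ just below each stated threshold. Take $p=\frac{2n}{n-2}$ and $\delta=\lambda^{-\beta}$. Then $b=\frac1{n-2}$, and (1.1) is the bound $\mathcal K(S)\lesssim VT^b$.

**(a)** We have
$$\kappa_n(p)=\frac{n+1}2+\frac1{2(n-1)}=\frac{n^2}{2(n-1)}.$$
Apply Theorem 2 with $\kappa=1/(1-\beta)$. The right side of (1.2) is $h^{1/2}+h^{\frac{n-1}{2n}}\le2h^{1/2}$, which gives (1.1).

In the remaining parts $n=3$, $b=1$, $V=\lambda^{1-2\beta}$ and $VT=h^3$. Proposition 7(iii) says that $T/Z$ is admissible for
$$Z=\lambda^{1-2\beta+\nu(3\beta-1)-\varepsilon}.$$

**(b)** Take $\nu=1/14$. Condition (6.2) holds for small $\varepsilon$ and $c$ provided that
$$3(1-2\beta)+\tfrac1{14}(3\beta-1)>0.$$
This is the condition $\beta<41/81$, so Case C applies.

**(c)** Take $\nu=3/16$ and $\frac12<\beta<\frac{29}{55}$. Then $V\le1$, and
$$2(1-2\beta)+\tfrac3{16}(3\beta-1)>0.$$
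So $VZ\ge\lambda^c$ for some $c>0$, if $\varepsilon$ is small. Take $N_0=\lambda^{c/2}$. Lemma 6 and (3.4) give
$$\mathcal K(A^{<N_0})\lesssim VT+\lambda^\varepsilon N_0T/Z\lesssim VT .$$
For $N\ge N_0$, Lemma 5 together with (2.2) and (3.4) gives
$$\mathcal K(A^N)\lesssim\lambda^{2\varepsilon}h^3N^{-1/2}\le\lambda^{2\varepsilon-c/4}VT .$$
This saves a fixed power of $\lambda$. Hence $\mathcal K(S)\lesssim VT$, which is (1.1). ∎
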